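# The spread conjecture holds for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 2001 conjecture of Gregory, Hershkowitz and Kirkland on the maximum spread of a graph for every order $n$, also for directed and weighted graphs. It was previously known for sufficiently large $n$, by a computer-assisted argument. Our proof is short and uses no computer. The same method gives the sharp bound $2n/\sqrt{3+a}$ for matrices with entries in $[a,1]$. It also proves the Fallat–Xing conjecture for $[0,1]$ in every order, and for every interval in all sufficiently large orders.

## 1. Introduction

The *spread* $s(A)$ of a square matrix is the largest distance between two of its eigenvalues. The spread of a graph is that of its adjacency matrix. Throughout, $n\ge2$, $J$ is the all-ones matrix, $\mathbf 1$ is the all-ones vector, and $x_+=\max(x,0)$.

Gregory, Hershkowitz and Kirkland [5] conjectured that, for every $n$, the unique graph of order $n$ with maximum spread is the join $K_{\lfloor 2n/3\rfloor}\vee\overline K_{\lceil n/3\rceil}$. Breen, Riasanovsky, Tait and Urschel [2] proved this for $n$ larger than an unspecified constant. They also proved $s(A)\le 2n/\sqrt3$ for symmetric matrices with entries in $[0,1]$. Their proof uses graph limits and computer-assisted interval arithmetic. Lu and Urschel [6] deduced the same two statements for non-symmetric matrices. The recent preprint [11] treats weighted combinations of the extreme eigenvalues, to leading order in $n$.

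We prove the full conjecture, together with the directed version asked for in [2].

**Theorem 1.** *Let $A$ be a real $n\times n$ matrix, not necessarily symmetric, with zero diagonal and entries in $[0,1]$. Then*
$$s(A)^2\le\left\lfloor \tfrac43(n^2-n+1)\right\rfloor ,$$
*with equality if and only if $A$ is an adjacency matrix of $K_{\lfloor 2n/3\rfloor}\vee\overline K_{\lceil n/3\rceil}$.*

Zhan [10] asked for the maximum spread, and the maximizers, among symmetric matrices with entries in a given interval. After scaling, the interval is $[a,1]$ with $-1\le a<1$. Zhan solved the case $a=-1$, so we assume $-1<a<1$ and put
$$c=1-a,\qquad p=1+a,\qquad \gamma=1/c,\qquad k_*=n/(3+a).$$
For $1\le k\le n-1$, let $A_k$ have entries $a$ in its leading $k\times k$ block and $1$ elsewhere. Then $s(A_k)^2=F(k)$, where
$$F(x)=n^2+2cnx-c(2+p)x^2=\frac{4n^2}{3+a}-c(2+p)(x-k_*)^2 .$$

Fallat and Xing [4] conjectured that the maximum is attained by a matrix of rank two, namely $A_k$ with $k$ a nearest integer to $k_*$. Biborski [1] showed that maximizers have entries in $\{a,1\}$. Calkin, Corless, Gonzalez-Vega, Sendra and Sendra [3] verified the conjecture by computer for $n\le7$, and for $n=8$ when $a=0$. The case $a=0$, $3\mid n$ follows from [2].

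**Theorem 2.** *Let $-1<a<1$. Every real $n\times n$ matrix $A$ with entries in $[a,1]$, not necessarily symmetric, satisfies*
$$s(A)\le \frac{2n}{\sqrt{3+a}} .$$
*Suppose that (i) $a=0$, or (ii) $k_*$ is an integer, or (iii) $n\ge n_0(a)$. Then, up to permutation similarity, the maximizers are exactly the matrices $A_k$ with $k$ a nearest integer to $k_*$.*

The square of this bound always exceeds $\max_k F(k)$ by at most $1$. For each $a\ne0$, Theorem 2 leaves the exact conjecture open for at most finitely many $n$. We do not compute $n_0(a)$.

The main new tool is an exact identity for the spread (Lemma 4). It comes from examining $A$ through the Perron vector of the complementary matrix $J-A$. Sections 2–4 prove the conjecture of [5] and the symmetric form of Theorem 2(i). Sections 5 and 6 treat general intervals, and Section 7 removes the symmetry assumption. None of the results quoted above is used.

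## 2. The structure of maximizers

Let $\mathcal S_n(a)$ be the set of symmetric matrices with entries in $[a,1]$. Let $\mathcal Z_n\subset\mathcal S_n(0)$ consist of those with zero diagonal. A position $(i,j)$ is *free* unless we work in $\mathcal Z_n$ and $i=j$. The following lemma is essentially from [5] and [2].

**Lemma 3.** *Let $A$ maximize the spread in $\mathcal Z_n$ or $\mathcal S_n(a)$. Let $x,y$ be orthonormal eigenvectors for its largest and least eigenvalues, and put $M=xx^T-yy^T$.*

*(a) At each free position, either $M_{ij}>0$ and $A_{ij}=1$, or $M_{ij}<0$ and $A_{ij}=a$.*

*(b) If $a\ge0$, the indices split into two nonempty sides, with $A_{ij}=1$ between the sides. There are numbers $f_i\ge0$ such that, at a free position within a side, $A_{ij}=a$ if and only if $f_if_j>1$.*

*Proof.* Every symmetric $A'$ has $s(A')\ge\sum A'_{ij}M_{ij}$, with equality for $A'=A$. This gives (a) wherever $M_{ij}\ne0$.

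Suppose $M_{ij}=0$ at a free position, and let $U=e_ie_j^T+e_je_i^T$. Equality then holds for some admissible $A'=A+\epsilon U$ with $\epsilon\neq0$. So $x$ and $y$ are eigenvectors of $A'$, and hence of $U$. They have the same $U$-eigenvalue, since $x^TUx=y^TUy$. The nonzero eigenvalues of $U$ are simple, so $x$ and $y$ vanish at $i$ and $j$. Thus row $i$ of $M$ is zero. Repeating the argument along that row gives $x=0$, which is absurd.

For (b), choose $x\ge0$. If $x_i=0$, then $A_{il}=0$ whenever $x_l>0$. By (a), $y_iy_l>0$ for all such $l$, contradicting $x\perp y$. Hence $x>0$. Take the sides $\{y_i\ge0\}$ and $\{y_i<0\}$, and put $f_i=|y_i|/x_i$. ∎

Part (b) implies the *threshold property*: every nonempty subset of a side contains an index whose free entries within that subset are all equal. Indeed, take the index with largest $f_i$ if $f_{\max}f_{\min}>1$, and the index with smallest $f_i$ otherwise.

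## 3. An identity for the spread

Let $A=J-cB$, where $B\ne0$ is a symmetric $(0,1)$-matrix. Every maximizer has this form, by Lemma 3 and because $F(1)>n^2=s(J)^2$.

Put $X=A/c=\gamma J-B$. Let $\lambda=\lambda_1\ge\dots\ge\lambda_n=-\mu$ be its eigenvalues, with orthonormal eigenvectors $v_i$. We call $\lambda_2,\dots,\lambda_{n-1}$ the *inner* eigenvalues.

Let $\rho\ge1$ be the spectral radius of $B$, with unit eigenvector $z\ge0$. As in Wilf's clique bound [9],
$$t:=(\mathbf 1^Tz)^2\ge z^TBz=\rho .$$
The matrix $X+\rho I$ is positive semidefinite, and
$$(X+\rho I)z=\gamma\sqrt t\,\mathbf 1. \tag{1}$$
Define
$$D=\lambda-\mu+2\rho-\gamma n,\qquad \beta=\rho-D,\qquad H=(\lambda+\rho)(\rho-\mu)\ge0,$$
$$g=D-\frac H{\gamma\rho},\qquad h=D-\frac H{\gamma t},\qquad \sigma_i=\frac{(\lambda-\lambda_i)(\lambda_i+\mu)(z^Tv_i)^2}{\gamma t}\ge0 .$$
Note that $\sigma_1=\sigma_n=0$. Finally, put
$$m=\mathbf 1^TB\mathbf 1,\qquad E=\sum_{\rm inner}\lambda_i^2,\qquad L=\sum_i\sigma_i(\lambda_i+\rho)\ge0,$$
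$$\Theta=\rho g-L,\qquad \Omega=\rho g-\beta D,\qquad \Lambda=n-(2+p)D .$$
For $A=A_k$ we have $\rho=t=D=k$, while $\beta,g,h,E,L,\Theta,\Omega$ all vanish.

**Lemma 4.** *We have $\sum\sigma_i=h$. Hence $g_+\le h\le D$ and*
$$\Theta=-\sum\sigma_i\lambda_i-\rho(h-g). \tag{2}$$
*Moreover,*
$$m=\rho^2+\beta^2+E+2L, \tag{3}$$
$$\rho g+pL+E=\beta(n-\rho-\beta), \tag{4}$$
$$(1+p)\Omega=\beta\Lambda-2\beta^2+p\Theta-E, \tag{5}$$
$$s(A)^2=F(D)+4c\,\Omega=\frac{4n^2}{3+a}-c\Big(\frac{\Lambda^2}{2+p}-4\Omega\Big). \tag{6}$$

*Proof.* Put $\xi_i=\lambda_i+\rho$, $\nu_i=(z^Tv_i)^2/(\gamma t)$, and
$$q(\xi)=(\lambda+\rho-\xi)(\xi-\rho+\mu)=-\xi^2+(\gamma n+D)\xi-H .$$
Then $\sigma_i=\nu_iq(\xi_i)$. By (1), the sums $\sum\nu_i\xi_i^l$ for $l=0,1,2,3$ are
$$\frac1{\gamma t},\qquad 1,\qquad \gamma n,\qquad \gamma(\gamma n^2-m+\rho n).$$
Therefore $\sum\sigma_i=h$ and $L=\gamma(m-\beta n)-H$.

As in Mirsky's bound [7], we now use the Frobenius norm:
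$$\lambda^2+\mu^2+E=\operatorname{tr}X^2=\gamma^2n^2-2\gamma m+m.$$
Since $\lambda^2+\mu^2=(\gamma n-\beta)^2+\rho^2-2H$, this gives (3).

The formula for $L$ also reads $m=\beta n+cL+\rho(D-g)$. Comparing with (3) gives (4). Substituting $L=\rho g-\Theta$ in (4) and subtracting $(1+p)\beta D$ gives (5).

Finally, $(\lambda+\mu)^2=(\gamma n+D)^2-4\gamma\rho(D-g)$ is the discriminant of $q$. Multiplying by $c^2$ gives (6). ∎

We record two simple inequalities. Since $D\ge g$,
$$D(g-b)+bg\ge g^2\qquad\text{for every real } b\le g. \tag{7}$$
For $b=\beta$ the left side is $\Omega$. Hence $g_+^2\le\max\{\beta^2,\Omega\}$.

Next, let $T\in[0,\rho]$ be the largest modulus of a negative inner eigenvalue, with $T=0$ if there is none. Let $E_+$ be the sum of the squares of the positive inner eigenvalues. By (2), $\Theta\le Th-\rho(h-g)\le Tg$. Also $E\ge T^2+E_+$, so
$$p\Theta-E\le \tfrac14p^2g_+^2-E_+ . \tag{8}$$

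The next formula gives further control of the weights $\sigma_i$.

**Lemma 5.** *Let $\varphi(\zeta)=\mathbf 1^T(X+\zeta I)^{-1}\mathbf 1$. As rational functions of $\zeta$,*
$$W(\zeta):=1+\sum_i\frac{\sigma_i}{\lambda_i+\zeta}-\frac{D-h}{\rho-\zeta}=\frac{(\lambda+\zeta)(\mu-\zeta)}{(\rho-\zeta)^2}\,\big(\gamma\varphi(\zeta)-1\big).$$

*Proof.* Put $r=\rho-\zeta$. By (1), $\gamma(\mathbf 1^Tv_i)^2=\nu_i\xi_i^2$. Since $\sum\nu_i\xi_i=1$, we get $\gamma\varphi-1=r\sum\nu_i\xi_i/(\xi_i-r)$. The right side of the claimed identity is therefore
$$\sum_i\nu_i\frac{\xi_i\,q(r)}{r(\xi_i-r)}=\sum_i\nu_i\Big(\frac{q(\xi_i)}{\xi_i-r}+\xi_i-\frac Hr\Big)=W(\zeta).\qquad∎$$

## 4. Proof of the spread conjecture

In this section $a=0$, so $c=p=\gamma=1$ and $X=A$.

**Lemma 6.** *If $e\ge0$ and $2\Omega'+e\le b\Lambda'-2b^2+\frac14\max\{b^2,\Omega'\}$, then $\frac13\Lambda'^2-4\Omega'\ge2e$.*

*Proof.* If the maximum is $b^2$, then $2\Omega'+e\le b\Lambda'-\frac74b^2\le\frac17\Lambda'^2$. Otherwise $\frac74\Omega'+e\le\frac18\Lambda'^2$. In both cases $4\Omega'+2e\le\frac27\Lambda'^2$. ∎

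Apply this to (5) and (8), and use (6). We find that every symmetric $(0,1)$-matrix $A\ne J$ satisfies
$$s(A)^2\le\tfrac43n^2-2E_+ . \tag{9}$$
This already gives the bound $2n/\sqrt3$ of [2].

To handle a zero diagonal we use *cographs*, the graphs built from $K_1$ by disjoint unions and complements.

**Proposition 7.** *Let $A$ be the adjacency matrix of a cograph with at least one edge. Let $e$ be the sum of $\lambda_i(\lambda_i+1)$ over its positive inner eigenvalues. Then*
$$s(A)^2\le\tfrac43(n^2-n+1)-2e .$$

*Proof.* We claim that for every cograph and every $\tau\in(0,1)$, the matrix $A+\tau I$ is invertible and $\mathbf 1^T(A+\tau I)^{-1}\mathbf 1>1$. This holds for $K_1$ and is preserved by disjoint unions. For complements, put $Y=A+(1-\tau)I$ and $u=\mathbf 1^TY^{-1}\mathbf 1>1$. Then $\overline A+\tau I=J-Y$ is invertible, and $\mathbf 1^T(J-Y)^{-1}\mathbf 1=u/(u-1)>1$. This proves the claim. In particular, cographs have no eigenvalue in $(-1,0)$, a fact due to Mohammadian and Trevisan [8].

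Since $\mu\ge1$, the claim and Lemma 5 give $W(\tau)\ge0$. Hence $\sum\sigma_i/(\lambda_i+\tau)\ge-1$.

Put $\kappa=(T-1)_+$. Every inner eigenvalue $\xi$ lies in $[-1-\kappa,-1]\cup[0,\infty)$. Thus $\xi(\xi+1+\kappa)/(\xi+\tau)\ge0$, that is,
$$-\xi\le(1+\kappa-\tau)\Big(1-\frac{\tau}{\xi+\tau}\Big).$$
Sum with weights $\sigma_i$ and let $\tau\to1$. This gives $-\sum\sigma_i\lambda_i\le\kappa(h+1)$. Since $\kappa\le\rho$, (2) yields $\Theta\le\kappa(g+1)$.

All terms of $E^*=\sum_{\rm inner}\lambda_i(\lambda_i+1)$ are nonnegative, so $E^*\ge\kappa(\kappa+1)+e$. Therefore
$$\Theta-E^*\le\kappa g-\kappa^2-e\le\tfrac14g_+^2-e .$$

As $\operatorname{tr}A=0$, we have $E=E^*+\lambda-\mu=E^*+n-\rho-\beta$. Put
$$b=\beta-1,\qquad\Lambda'=\Lambda-2,\qquad\Omega'=\Omega+D .$$
Then (5) and (6) become
$$2\Omega'=b\Lambda'-2b^2+\Theta-E^*,\qquad s(A)^2=\tfrac43(n^2-n+1)-\big(\tfrac13\Lambda'^2-4\Omega'\big).$$
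Also $\Omega'=D(g-b)+bg+g$, so (7) gives $g_+^2\le\max\{b^2,\Omega'\}$. Lemma 6 finishes the proof. ∎

One explicit family remains to be excluded. For $\iota\in\{0,1\}$ put
$$F_\iota(k)=(n-k-\iota)^2+4k(n-k).$$
Thus $F_0=F$, and $F_1(k)$ is the squared spread of $K_{n-k}\vee\overline K_k$ for $1\le k\le n-1$.

**Lemma 8.** *Let $k\ge j\ge1+\iota$, $w\ge0$ and $n=k+j+w$. Let $A$ have diagonal blocks $0_k$, $0_j$ and $J_w-\iota I$, and ones elsewhere. Then $s(A)^2<F_\iota(k)$.*

*Proof.* If $w=0$, then $s(A)^2=4kj<F_\iota(k)$. So let $w\ge1$.

The principal submatrix with block sizes $j,j,w$ has eigenvalues $-j$ and $-\theta_0$, where
$$\theta_0^2+(j+w-\iota)\theta_0=j(w+\iota),\qquad \iota<\theta_0<j .$$
By interlacing, the two least eigenvalues $-\mu\le-\theta$ of $A$ satisfy $\theta\ge\theta_0$.

Eigenvalues not belonging to the $3\times3$ quotient matrix equal $0$ or $-\iota$. So the quotient has eigenvalues $\lambda,-\theta,-\mu$. Its characteristic polynomial gives
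$$\lambda-\mu=w-\iota+\theta,\qquad \lambda\mu=k(j+w)+jw-\theta(\lambda-\mu).$$
Hence
$$s(A)^2-F_\iota(k)=2j(w+\iota)-j^2-2(w-\iota)\theta-3\theta^2 .$$
The right side decreases for $\theta\ge0$ and equals $-(j-\theta_0)^2<0$ at $\theta=\theta_0$. ∎

**Proof of Theorem 1 for symmetric matrices.** We have
$$F_1(k)=\tfrac43(n^2-n+1)-\tfrac13(n+1-3k)^2 .$$
Over the integers, this has its unique maximum at $k=\lceil n/3\rceil$, where the last term has size at most $\frac13$. That maximum is the bound in Theorem 1.

Let $A$ be a maximizer in $\mathcal Z_n$. By Lemma 3 it is the adjacency matrix of a join $G=G_1\vee G_2$. By the threshold property, every induced subgraph of $G_1$ or $G_2$ has an isolated or a dominating vertex. So $G$ is a cograph, and Proposition 7 gives $2e\le\frac13$.

Suppose $G$ has an induced $K_1\cup K_2$. It lies within one side, so $G$ has an induced $K_1\vee(K_1\cup K_2)$. The characteristic polynomial of this graph is $(\xi+1)(\xi^3-\xi^2-3\xi+1)$, which is positive at $\frac14$ and negative at $1$. By interlacing, $\lambda_2>\frac14$. Then $2e>\frac58$, a contradiction.

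Thus $G$ is complete multipartite. Each part lies within one side, and neither side has an induced $4$-cycle. So at most two parts have more than one vertex. By Lemma 8 with $\iota=1$, at most one does. Hence $G=K_{n-k}\vee\overline K_k$, and $k=\lceil n/3\rceil$. ∎

**Proof of Theorem 2(i) for symmetric matrices.** A maximizer $A$ in $\mathcal S_n(0)$ has $s(A)^2\ge\max_k F(k)\ge\frac43n^2-\frac13$. So $E_+\le\frac16$ by (9).

Suppose $A_{ij}=0$ and $A_{jj}=1$. By Lemma 3(b), $i$ and $j$ are on the same side and $A_{ii}=0$. With an index from the other side, we get the principal submatrix
$$\begin{pmatrix}0&0&1\\0&1&1\\1&1&d\end{pmatrix},\qquad d\in\{0,1\}.$$
For $d=0$ its characteristic polynomial $\xi^3-\xi^2-2\xi+1$ is positive at $\frac37$ and negative at $1$. Raising $d$ lowers no eigenvalue. Hence $\lambda_2>\frac37$ and $E_+>\frac16$, a contradiction.

So, by Lemma 3(b), the zeros of $A$ form at most one principal block on each side. Lemma 8 with $\iota=0$ excludes two blocks. Thus $A$ is permutation similar to some $A_k$, and $k$ maximizes $F$. ∎

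## 5. The sharp bound for every interval

**Proposition 9.** *For each $a\in(-1,1)$ there is $\omega>2+p$ such that, for all $n$, every maximizer in $\mathcal S_n(a)$ satisfies $4\Omega\le\Lambda^2/\omega$.*

*Proof.* We may assume $\Omega>0$. It suffices to find a constant in each of three cases.

If $g_+^2\le\Omega$, then (5) and (8) give $(1+p-p^2/4)\Omega\le\Lambda^2/8$. We can take $\omega=2+2p-p^2/2>2+p$.

Otherwise $0<g<\beta$, by (7). If $p\le\frac32$, we use $(1+p)\Omega\le\beta\Lambda-(2-p^2/4)\beta^2$. We can take $\omega=(1+p)(2-p^2/4)$, which exceeds $2+p$ because $p(1+p)<4$.

There remains the case $0<g<\beta$ and $p>\frac32$. Here we must improve (8).

*Step 1: $\rho/2\le\mu\le\min(\rho,\lambda)$.* The upper bound holds because $X+\rho I$ is positive semidefinite and $X$ has positive entries.

We have $2g\le D+\beta=\rho$, so $p\Theta-E\le g^2\le\rho g/2$. By (4) and $\Omega>0$,
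$$\beta(n-2\rho+D)=(1+p)\rho g-(p\Theta-E)\ge2\rho g>2\beta D .$$
Hence $n>2\rho$. Also $H=\gamma\rho(D-g)\le\gamma\rho^2$, and $\lambda+\rho\ge\gamma n$ because $X+\rho I\succeq\gamma J$. Thus $\rho-\mu\le\rho^2/n\le\rho/2$.

*Step 2: $\operatorname{Re}W(\zeta)>0$ for $\zeta=\mathrm i\eta$ with $0<\eta\le\mu$.* By Lemma 3(b), $B$ is a direct sum of two blocks. By the threshold property, each block $B'$ is built from the empty matrix by repeatedly appending an all-zero or an all-one row and column.

Put $P=\det(I-B'/\zeta)$ and $Q=\det(I-(B'-J)/\zeta)$. By the matrix determinant lemma,
$$Q/P=1-\mathbf 1^T(B'-\zeta I)^{-1}\mathbf 1,\qquad P/Q=1+\mathbf 1^T(B'-J-\zeta I)^{-1}\mathbf 1 .$$
So appending zeros sends $(P,Q)$ to $(P,Q+P/\zeta)$, and appending ones sends it to $(P-Q/\zeta,Q)$. Both operations preserve $\operatorname{Re}(Q\overline P)$, which starts at $1$. If $\rho_l$ are the eigenvalues of $B'$, it follows that
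$$\operatorname{Re}\mathbf 1^T(B'-\zeta I)^{-1}\mathbf 1=1-|P|^{-2}=1-\prod_l(1+\rho_l^2/\eta^2)^{-1}.$$

Let $\psi=\mathbf 1^T(B-\zeta I)^{-1}\mathbf 1$. Adding the two blocks gives $\operatorname{Re}\psi\ge\rho^2/(\rho^2+\eta^2)\ge\frac12>c$. Also $\operatorname{Im}\psi>0$. The determinant lemma gives $(\gamma\varphi-1)(\gamma\psi-1)=1$, so $\arg(\gamma\varphi-1)\in(-\pi/2,0)$.

The other factor in Lemma 5 has argument
$$\arctan\frac\eta\lambda-\arctan\frac\eta\mu+2\arctan\frac\eta\rho .$$
This lies in $[0,\pi/2]$, by Step 1 and the inequality $\arctan 2x\le2\arctan x$ for $x\ge0$. Step 2 follows.

*Step 3: the improved estimate.* Put $\varepsilon=(D-g)/\rho=1-(g+\beta)/\rho\in[0,1]$. We claim that
$$\Theta\le\Big(1-\frac\varepsilon2\Big)Tg+\frac\varepsilon2\Big(1-\varepsilon+\frac{\varepsilon^2}8\Big)T^2. \tag{10}$$
If $\varepsilon T=0$, this is the bound $\Theta\le Tg$. Otherwise put $\alpha=\varepsilon/2$, $\eta=\alpha T/\sqrt2\le\mu$, and $u(x)=x/(x^2+\eta^2)$. Step 2 says that
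$$\sum\sigma_iu(-\lambda_i)+(D-h)u(\rho)\le1 .$$
Let $\chi(x)=(1-\alpha)T+\alpha(T^2+\eta^2)u(x)$. Then
$$\chi(x)-x=(T-x)\,\frac{x^2+\alpha Tx+(1-\alpha)\eta^2}{x^2+\eta^2},$$
and the fraction is nonnegative because $\alpha\le\frac12$. So $\chi(x)\ge x$ for $x\le T$, and $\chi(\rho)\le\rho$. By (2),
$$\Theta\le\sum\sigma_i\chi(-\lambda_i)-(h-g)\chi(\rho)\le(1-\alpha)Tg+\alpha(T^2+\eta^2)\big(1-(D-g)u(\rho)\big).$$
Since $(D-g)u(\rho)=\varepsilon\rho^2/(\rho^2+\eta^2)\ge\varepsilon T^2/(T^2+\eta^2)$, (10) follows.

Put $d=1-\varepsilon+\varepsilon^2-\varepsilon^3/8$ and $e=5\varepsilon^2/8$. Then $(1-\varepsilon/2)^2+e\le d\le1$. Using (10), $p\le2$ and $E\ge T^2$, we get
$$p\Theta-E\le p(1-\varepsilon/2)Tg-dT^2\le\vartheta g^2,\qquad\text{where }\vartheta=\tfrac14p^2(1-e).$$

*Step 4: conclusion.* Since $\Omega-\beta^2=\rho(g-\beta)$, we have $g^2=(1-\varepsilon)\Omega+\varepsilon\beta^2$. Hence (5) gives
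$$\big(1+p-\vartheta(1-\varepsilon)\big)\Omega\le\beta\Lambda-(2-\vartheta\varepsilon)\beta^2\le\frac{\Lambda^2}{4(2-\vartheta\varepsilon)} .$$
By compactness, it suffices to show that the product $(1+p-\vartheta(1-\varepsilon))(2-\vartheta\varepsilon)$ exceeds $2+p$ for each $\varepsilon\in[0,1]$.

This product strictly decreases in $\vartheta\in[0,1]$, and $\vartheta<\vartheta_0:=\frac p2(1-e)$. At $\vartheta_0$, the product minus $(2+p)$ equals
$$pe-\varepsilon\vartheta_0\big[p-1-\vartheta_0(1-\varepsilon)\big].$$
As $p-1\le p/2$, the bracket is at most $1-(1-e)(1-\varepsilon)\le\frac{37}{32}\varepsilon$. So the displayed quantity is at least $p\varepsilon^2(\frac58-\frac{37}{64})\ge0$. ∎

For a maximizer put $\delta=\Lambda^2/(2+p)-4\Omega$. Proposition 9, together with (6) and comparison with the best $A_k$, gives
$$0\le\Big(\frac1{2+p}-\frac1\omega\Big)\Lambda^2\le\delta\le(2+p)\operatorname{dist}(k_*,\mathbb Z)^2\le1. \tag{11}$$
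By (6), this proves the bound of Theorem 2 for symmetric matrices.

From (5), (8) and $g_+^2\le\beta^2+|\Omega|$ we also obtain
$$\beta^2\le\beta\Lambda+4|\Omega|. \tag{12}$$
If $k_*$ is an integer, then (11) and (12) give $\Lambda=\Omega=\beta=0$, and so $g=0$. Now (4) gives $L=E=0$, and (3) gives $\|B\|_F^2=m=\rho^2$. Thus $B$ has rank one, so it is an all-ones principal block, of size $\rho=D=k_*$. This proves Theorem 2(ii) for symmetric matrices.

## 6. The exact maximizers for large $n$

Fix $a$, let $n\to\infty$, and let $A$ be a maximizer in $\mathcal S_n(a)$.

**Approximate structure.** By (11) and (12), $\Lambda$, $\Omega$ and $\beta$ are bounded. So $\rho=k_*+O(1)$ and $\rho g=O(n)$. By (4) and (3),
$$\|B-\rho zz^T\|_F^2=m-\rho^2=O(n).$$

The coordinates of $\sqrt\rho\,z$ are bounded, since $\rho z_i=(Bz)_i\le\sqrt n$. Under any weak limit of their empirical distribution, the product of two independent samples lies in $\{0,1\}$ almost surely. Such a limit is therefore supported on $\{0,1\}$. Hence $\sqrt\rho\,z$ is within $o(\sqrt n)$ of the indicator vector of a set $Z$ of size $k_*+o(n)$.

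Let $A^0$ have entries $a$ on $Z\times Z$ and $1$ elsewhere. Then $\|A-A^0\|_F=o(n)$. On the normalized indicator vectors of $Z$ and its complement, $A^0$ acts as $k_*(R+o(1))$, where
$$R=\begin{pmatrix}a&\sqrt{1+p}\\ \sqrt{1+p}&1+p\end{pmatrix}.$$
The eigenvalues of $R$ have opposite signs. So the matrix absolute value $|R|$ and the matrix sign of $R$ are positive multiples of, respectively,
$$R^2-(\det R)I=\begin{pmatrix}4&2p\sqrt{1+p}\\2p\sqrt{1+p}&4(1+p)\end{pmatrix},\qquad R-pI=\begin{pmatrix}-1&\sqrt{1+p}\\ \sqrt{1+p}&1\end{pmatrix}. \tag{13}$$

In this section, $\lambda$ and $-\mu$ denote the extreme eigenvalues of $A$ itself, with unit eigenvectors $x,y$. The extreme eigenvalues of $A^0$ are simple, with gaps of order $n$. So $\lambda,-\mu$ are within $o(n)$ of them, and $x,y$ are, up to sign, within $o(1)$ of the corresponding eigenvectors of $A^0$. The eigenvalue equations show that all coordinates of $x$ and $y$ are $O(n^{-1/2})$.

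**Three types of rows.** The *profile* $(\alpha,\alpha')$ of a vector $r\in[a,1]^n$ is the pair of its means on $Z$ and on the complement of $Z$. Inverting the first matrix in (13) gives, uniformly in $r$,
$$\Phi(r):=\frac{(r^Tx)^2}{\lambda}+\frac{(r^Ty)^2}{\mu}=C_a(\alpha^2-p\alpha\alpha'+\alpha'^2)+o(1),$$
where $C_a>0$ depends only on $a$.

We use a row replacement argument, as in [2]. Replace the $i$th row $r_i$ of $A$, and the $i$th column, by $r$. Replace $x_i$ by $r^Tx/\lambda$ and $y_i$ by $-r^Ty/\mu$. The two Rayleigh quotients show that the new spread is at least $s(A)+\Phi(r)-\Phi(r_i)-o(1)$. Hence every row of $A$ maximizes $\Phi$ up to $o(1)$.

The form $\alpha^2-p\alpha\alpha'+\alpha'^2$ is strictly convex. Its value is $a^2c$ at $(a,a)$, and $c$ at the other three corners
$$P_1=(a,1),\qquad P_2=(1,1),\qquad P_3=(1,a)=pP_2-P_1 .$$
So every row has profile $P_1$, $P_2$ or $P_3$, up to a uniform $o(1)$. Let $k,w,j$ be the numbers of rows of these types. Since $\|A-A^0\|_F=o(n)$, we have $k\sim k_*$, $w\sim(1+p)k$ and $j=o(n)$.

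We have $x_i=r_i^Tx/\lambda$ and $y_i=-r_i^Ty/\mu$. So, up to $o(1)$, $nM_{il}$ is a fixed bilinear form in the profiles of rows $i$ and $l$. Its values on $P_1,P_2$ come from the second matrix in (13), and its values on $P_3$ follow by linearity. Up to a positive factor, its table of values is the first matrix below:
$$\begin{pmatrix}-1&1&1+p\\ 1&\frac1{1+p}&-\frac1{1+p}\\ 1+p&-\frac1{1+p}&-1-p-\frac p{1+p}\end{pmatrix},\qquad\begin{pmatrix}a&1&1\\1&1&a\\1&a&a\end{pmatrix}.$$
By Lemma 3(a), for large $n$ the matrix $A$ is exactly the block matrix with the second pattern and block sizes $k,w,j$.

**The third type is absent.** Suppose $j\ge1$. The quotient matrix has eigenvalues $\lambda,\theta,-\mu$, with elementary symmetric functions
$$e_1=ak+w+aj\sim2pk,\qquad e_2=-c(kw+pkj-awj),\qquad e_3=-c^2pkwj .$$
As $\lambda\mu\sim ckw$, we get $\theta=c^2pkwj/(\lambda\mu)\sim cpj$. Then
$$\lambda\mu=-e_2+\theta(e_1-\theta)=ckw+ckj\big(1+p+p^2+o(1)\big),$$
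and hence
$$\theta=cpj\Big(1-\big(1+p+p^2+o(1)\big)\frac jw\Big).$$
Now $s(A)^2=e_1^2-4e_2+2e_1\theta-3\theta^2$, and direct expansion gives
$$e_1^2-4e_2+2e_1cpj-3(cpj)^2=F(k-aj)+4cp(p^2-p-1)j^2 .$$
Combining these formulas, for large $n$,
$$s(A)^2=F(k-aj)-4cp\Big(\frac{1+3p+p^2}{1+p}+o(1)\Big)j^2<F(k-aj)-4cpj^2 .$$

Comparing $F$ with its linear interpolation between consecutive integers gives $F(\xi)\le\max_{\mathbb Z}F+4c\operatorname{dist}(\xi,\mathbb Z)$ for real $\xi$. The number $k-aj$ is within $pj$ of the integer $k+j$. So $s(A)^2<\max_{\mathbb Z}F$, a contradiction.

Thus $j=0$, and $A$ is permutation similar to $A_k$, where $k$ must maximize $F$. This proves Theorem 2(iii) for symmetric matrices.

## 7. Non-symmetric matrices

Following Lu and Urschel [6], we treat real and non-real eigenvalues separately.

The real eigenvalues of $A$ lie between the extreme eigenvalues of $S=(A+A^T)/2$. So the distance between two of them is at most the symmetric maximum. In case of equality, $S$ is a symmetric maximizer. Its entries are then endpoints of the interval, which forces $A=S$.

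For non-real eigenvalues we need a sharper estimate than the one in [6].

**Lemma 10.** *Let $A=\alpha J+\tau I+Y$ be real, with $\alpha\ge0$, $\tau\in\mathbb R$ and $\|Y\|_F\le r$. Let $\zeta\ne\zeta'$ be eigenvalues of $A$, with $\zeta\notin\mathbb R$. If $\zeta'=\overline\zeta$, then $|\zeta-\zeta'|\le\sqrt2\,r$. Otherwise $n\ge3$ and $|\zeta-\zeta'|<\alpha n+\sqrt{3/2}\,r$.*

*Proof.* In a Schur basis for $A$, the eigenvalues are the diagonal entries $\alpha u_i+\tau+w_i$, where $0\le u_i\le n$ and $\sum|w_i|^2\le r^2$. Let $\zeta$ and $\overline\zeta$ have indices $1$ and $2$. Then $|\zeta-\overline\zeta|=|\operatorname{Im}(w_1-w_2)|\le\sqrt2\,r$.

If $\zeta'$ has index $3$, then
$$\zeta-\zeta'=\alpha\Big(\frac{u_1+u_2}2-u_3\Big)+\operatorname{Re}\Big(\frac{w_1+w_2}2-w_3\Big)+\mathrm i\operatorname{Im}\Big(\frac{w_1-w_2}2-w_3\Big).$$
The first term has modulus at most $\alpha n$. By Cauchy–Schwarz, the sum of the other two has modulus at most $\sqrt{3/2}\,r$. Equality would make $(\operatorname{Im}w_i)_i$ a nonzero multiple of $(1,-1,-2,0,\dots,0)$. This is impossible, because the trace is real. ∎

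**Completion of Theorem 1.** Take $\alpha=\frac12$, $\tau=-\frac12$ and $r=\frac12\sqrt{n(n-1)}$. Let $s_n\ge n$ be the symmetric maximum. Since $\sqrt2\,r<n$, it remains to check that
$$b_n:=\frac n2+\sqrt{\frac{3n(n-1)}8}\le s_n\qquad(n\ge3).$$
For $n\le6$ we have
$$b_3=3=s_3,\qquad b_4<4.122<\sqrt{17}=s_4,\qquad b_5<5.24<\sqrt{28}=s_5,\qquad b_6<6.36<\sqrt{41}=s_6 .$$
For $n\ge7$,
$$b_n<1.113n-0.306<1.154n-0.578<\frac{2n-1}{\sqrt3}<s_n .\qquad∎$$

**Completion of Theorem 2.** Take $\alpha=p/2$, $\tau=0$ and $r=cn/2$. Two eigenvalues that are not both real are then at distance at most $Cn$, where
$$C=\max\{c/\sqrt2,\;1+0.113c\}.$$
For $0<c<2$ we have $c^2(4-c)<8$ and $(1-c/4)^{-1/2}>1+c/8$. Hence $C<2/\sqrt{3+a}$, which proves the general bound.

It also shows that $Cn$ is strictly less than the symmetric maximum in cases (ii) and (iii). The same holds in case (i), because $(1.113n)^2<(4n^2-1)/3$ for $n\ge2$. So in all three cases every maximizer is symmetric. ∎
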